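\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Rd{\mathbb{R}^d}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\bF{\overline{F}}

\begin{document}

\title{\bf Persistence and local extinction of critical branching particle systems with arbitrary lifetime distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a critical age-dependent branching particle system in $\Rd$ started from a homogeneous Poisson field. For an arbitrary lifetime distribution, an arbitrary L\'evy motion and an arbitrary critical offspring law, we give necessary and sufficient conditions for persistence and for convergence to a Poisson field. With finite-variance branching the conditions are $G(t)=O(m(t))$ and $G(t)=o(m(t))$, where $G$ is the truncated Green function of the symmetrized motion and $m$ is the truncated mean lifetime. For stable motions we also characterize local extinction and, under $(1+\beta)$-branching, the law of large numbers for the occupation time. The persistence and Poisson criteria extend to multitype systems with type-dependent stable motions and arbitrary lifetimes. They give the critical dimension $\min_i\alpha_i\gamma_i/\beta$, which closes a gap left by the work of Kevei and L\'opez-Mimbela. The main tool is a renewal inequality valid for every distribution on $(0,\infty)$.
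\end{abstract}

\section{Introduction}

We study the large-time behavior of the following population in $\Rd$. Each individual moves according to a L\'evy process $\xi$ during a lifetime $S$ with distribution function $F$, where $F(0)=0$. When it dies it leaves, at its last position, a random number of children with generating function $f$. The branching is critical and non-trivial, that is, $f'(1)=1$ and $f(s)\not\equiv s$. Motions, lifetimes and offspring numbers are independent. The ancestors have age $0$ and form a Poisson field with Lebesgue intensity $\Lambda$. Nothing else is assumed about $F$: it may be lattice, have infinite mean, or have an oscillating tail.

Let $Z(t)$ be the counting measure of the population at time $t$, let $J(t)=\int_0^tZ(s)\,ds$ be its occupation time, and put $B=[0,1)^d$. The intensity of $Z(t)$ is always $\Lambda$, but it may be carried by ever larger and rarer clumps. We call the system
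\begin{itemize}
\item {\em persistent} if $\{Z(t)(B),\ t\ge0\}$ is uniformly integrable, so that all limits in law of $Z(t)$ have full intensity;
\item {\em asymptotically Poisson} if $Z(t)$ converges in law to the Poisson field of intensity $\Lambda$;
\item {\em locally extinct} if $\P(Z(t)(B)>0)\to0$.
\end{itemize}

The problem of deciding which behavior occurs goes back to Dawson \cite{Daw} and Kallenberg \cite{Kal}; see \cite{LMW} for the discrete-time theory. Take symmetric $\alpha$-stable motion and $f(s)=s+c(1-s)^{1+\beta}$. For exponential lifetimes, Gorostiza and Wakolbinger \cite{GW} proved persistence if $d>\alpha/\beta$ and local extinction otherwise. Vatutin and Wakolbinger \cite{VW} extended this to non-lattice lifetimes of finite mean. They also found that a tail $1-F(t)\sim ct^{-\gamma}$, $\gamma\le1$, moves the threshold to $\alpha\gamma/\beta$. At that threshold, for $\gamma<1$, the system is persistent and has a mixed Poisson limit \cite{FVW}. Recently Kolkovska, L\'opez-Mimbela and Ram\'{\i}rez-Gonz\'alez \cite{KLR2} carried the results of \cite{VW} over to Hunt motions with polynomial dispersal. The same threshold governs the occupation time. It is the lower end of the range of dimensions in the laws of large numbers of \cite{LM}, and in the fluctuation theorem of L\'opez-Mimbela, Murillo-Salas and Ram\'{\i}rez-Gonz\'alez \cite{LMR}, which was the starting point of this work. All these results require either a finite mean or a power tail.

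For several types of individuals even the threshold was unknown. Suppose that type $i$ moves as a symmetric $\alpha_i$-stable process, that type $1$ has lifetime tail of order $t^{-\gamma}$ with $\gamma<1$, and that the other lifetimes have finite mean. Put $\alpha=\min_i\alpha_i$ and suppose $\alpha<\alpha_1\gamma$. Under additional tail conditions, Kevei and L\'opez-Mimbela \cite{KL} proved local extinction for
\[
d<d_+:=\gamma\Big(\frac{(1+\beta)\gamma}{\alpha}-\frac1{\alpha_1}\Big)^{-1},
\]
and Ram\'{\i}rez-Gonz\'alez and Prates Machado \cite{RM} proved convergence to a Poisson field for $d>\alpha_1\gamma/\beta$. The range in between is listed as unresolved in \cite{RM}, and it is pointed out in \cite{KL} that the method there does not reach arbitrary lifetimes. Persistence for finite means, again under tail conditions, is proved in \cite{KLR1}.

In this paper we remove the assumptions on the lifetimes. They turn out to matter only through the truncated mean
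\[
m(t)=\E[S\wedge t]=\int_0^t\bF(s)\,ds,\qquad \bF=1-F.
\]
Theorem \ref{T:pers} characterizes persistence and the Poisson limit for all $F$, $\xi$ and $f$. For stable motions, Theorem \ref{T:ext} characterizes local extinction and Theorem \ref{T:occ} the law of large numbers for $J$. Theorem \ref{T:multi} treats multitype systems with arbitrary lifetimes. In the example above the threshold is $\alpha/\beta$, strictly inside the unresolved range. We do not identify the limit laws in the persistent non-Poisson case.

As in \cite{KS,VW,LMR}, we start from a renewal equation for the Laplace functional. We read it along a single line of descent, in the spirit of Kallenberg's backward tree and of the Markov renewal process used in \cite{FV,KL}. The difficulty is to control, at every time $t$, a convolution with the renewal measure of $F$. Local renewal asymptotics \cite{Er70} need regular variation, and can fail even then \cite{CD}. We use instead an inequality, Theorem \ref{T:ren}, which holds for every $F$. Local extinction is obtained from a submartingale along the line of descent.

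Section \ref{S:main} contains the statements. In Section \ref{S:lap} we express the three behaviors in terms of the Laplace functional, and Section \ref{S:proofs} contains the proofs of the main results. The letters $c,C$ denote positive constants whose values may change, and $a\asymp b$ means $ca\le b\le Ca$.

\section{Main results}\label{S:main}

\subsection{Persistence and extinction theorems}

For $u,\eps\in(0,1]$ put
\[
g(u)=f(1-u)-(1-u),\qquad \psi(u)=g(u)/u,\qquad q_s(x)=\P(x+\xi_s\in B),
\]
\[
G_\eps(t)=\int_0^t\int_{\Rd}q_s(x)\,\psi(\eps q_s(x))\,dx\,ds,\qquad G=G_1.
\]
We will sometimes assume that, for some $\beta_0>0$,
\begin{equation}\label{P}
\psi(\eps u)\le C\eps^{\beta_0}\psi(u),\qquad \eps,u\in(0,1].
\end{equation}
This holds whenever $\psi$ is regularly varying at $0$ with positive index, in particular for finite variance.

\begin{theorem}\label{T:pers}
Let the lifetime distribution, the L\'evy motion and the critical offspring law be arbitrary.
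\begin{itemize}
\item[(i)] The system is persistent if and only if
\begin{equation}\label{crit}
\lim_{\eps\downarrow0}\limsup_{t\to\infty}\frac{G_\eps(t)}{m(t)}=0.
\end{equation}
If \eqref{P} holds, or if $\E S<\infty$, then \eqref{crit} is equivalent to $G(t)=O(m(t))$.
\item[(ii)] The system is asymptotically Poisson if and only if $G(t)=o(m(t))$.
\end{itemize}
\end{theorem}

\begin{remark}
For finite variance $\psi(u)\asymp u$. With $\xi'$ an independent copy of $\xi$, the persistence criterion then reads
\[
\int_0^t\P(|\xi_s-\xi_s'|\le1)\,ds=O\Big(\int_0^t\bF(s)\,ds\Big).
\]
When $\E S<\infty$ this is the classical condition that the symmetrized motion be transient. When $\E S=\infty$ it says exactly how much recurrence the long lifetimes can compensate.
\end{remark}

For $\delta\in(0,1)$ and $t>0$ define $a_\delta(t)\in(0,t)$ by $m(a_\delta(t))=(1-\delta)m(t)$.

\begin{theorem}\label{T:ext}
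Let $\xi$ be spherically symmetric $\alpha$-stable, let $F$ and $f$ be arbitrary, and put $h(s)=\psi((1+s)^{-d/\alpha})$. The system is locally extinct if and only if
\begin{equation}\label{Idelta}
I_\delta(t):=\frac1{m(t)}\int_0^th\big(s\vee a_\delta(t)\big)\,ds\longrightarrow\infty\quad\mbox{as $t\to\infty$, for every }\delta\in(0,1).
\end{equation}
\end{theorem}

\begin{corollary}\label{C:table}
Let $\xi$ be spherically symmetric $\alpha$-stable, let $\psi(u)\asymp u^\beta$ with $0<\beta\le1$, and put $\theta=\beta d/\alpha$. For arbitrary $F$ the following conditions are necessary and sufficient.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c}
 & persistent & asymptotically Poisson & locally extinct\\ \hline
$\theta<1$ & $\liminf m(t)/t^{1-\theta}>0$ & $m(t)/t^{1-\theta}\to\infty$ & $m(t)/t^{1-\theta}\to0$\\
$\theta=1$ & $\liminf m(t)/\log t>0$ & $m(t)/\log t\to\infty$ & $m(te^{-rm(t)})\sim m(t)$ for all $r>0$\\
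$\theta>1$ & always & $\E S=\infty$ & never
\end{tabular}
\end{center}
\end{corollary}

\begin{theorem}\label{T:occ}
Under the hypotheses of Corollary \ref{C:table}, $T^{-1}J(T)(B)\to1$ in probability if and only if $T^{1-\theta}=o(m(T))$.
\end{theorem}

\begin{remark}
Consider binary branching Brownian motion in the plane, so that $\theta=1$. If $\bF(t)\asymp1/t$, the system is persistent but not asymptotically Poisson. If $\bF(t)\sim1/(t\log t)$, it is locally extinct, although its occupation time obeys the law of large numbers with the full mean. The table also shows that, when $m$ oscillates, the system can be neither persistent nor locally extinct.
\end{remark}

\subsection{Multitype systems}\label{S:multi}

Suppose now that there are $K$ types. An individual of type $i$ has lifetime distribution $F_i$, with $F_i(0)=0$ and truncated mean $m_i$. It has $\zeta_{ij}$ children of type $j$, and $f_i$ denotes their joint generating function. As in \cite{KL,RM}, the mean matrix $M=(\E\zeta_{ij})$ is irreducible and stochastic. The ancestors of the different types form independent Poisson fields of intensities $\pi_i\Lambda$, with $\pi_i>0$. The measure $Z(t)$ counts all types together, and the Poisson limit in question has intensity $\pi\Lambda$, where $\pi=\sum_i\pi_i$. Put
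\begin{equation}\label{gij}
e_k(u)=(1-u)^k-1+ku,\qquad g_{ij}(u)=\E\,e_{\zeta_{ij}}(u),\qquad g=\sum_{i,j}g_{ij},\qquad\psi(u)=\frac{g(u)}u.
\end{equation}
We assume $g\not\equiv0$, which means that two siblings can have the same type. This is automatic if the number of children is unbounded. Define
\[
m=\sum_im_i,\qquad n(t)=\frac t{m(t)},\qquad b_i(k)=\sup\{t>0:\ t/m_i(t)\le k\}\quad(\sup\emptyset=0),
\]
\[
R(k)=1+\max_ib_i(k)^{1/\alpha_i},\qquad D(k)=\psi\big(R(k)^{-d}\big),\qquad k>0.
\]
Roughly, $n(t)$ is the number of generations up to time $t$, $b_i(k)$ is the sum of $k$ lifetimes of type $i$, and $R(k)$ is the distance covered in $k$ generations.

\begin{theorem}\label{T:multi}
Let type $i$ move as a spherically symmetric $\alpha_i$-stable process, assume \eqref{P}, and let $F_1,\dots,F_K$ be arbitrary.
\begin{itemize}
\item[(i)] The system is persistent if and only if $\int_0^tD(n(s))\,ds=O(m(t))$.
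\item[(ii)] It is asymptotically Poisson if and only if $\int_0^tD(n(s))\,ds=o(m(t))$.
\item[(iii)] It is locally extinct if $kD(k)\to\infty$. If all mean lifetimes are finite, it is locally extinct whenever it is not persistent.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C:multi}
In Theorem \ref{T:multi} suppose that $\psi(u)=u^{\beta+o(1)}$ as $u\to0$ and $m_i(t)=t^{1-\gamma_i+o(1)}$ as $t\to\infty$, where $\beta,\gamma_i\in(0,1]$. Put
\[
d_c=\frac1\beta\,\min_i\alpha_i\gamma_i.
\]
\begin{itemize}
\item[(i)] If $d<d_c$, the system is locally extinct.
\item[(ii)] If $d>d_c$, it is persistent. It is asymptotically Poisson if and only if some mean lifetime is infinite.
\item[(iii)] Let $d=d_c$ and $\psi(u)\asymp u^\beta$. Suppose that each $F_i$ either has finite mean or satisfies $\bF_i(t)\asymp t^{-\gamma_i}$ with $\gamma_i<1$. If all means are finite, the system is locally extinct. Otherwise it is persistent and not asymptotically Poisson.
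\end{itemize}
\end{corollary}

\begin{remark}
If $g\not\equiv0$, the regular variation hypothesis on the offspring law in \cite{KL,RM} implies \eqref{P} and $\psi(u)=u^{\beta+o(1)}$; see \eqref{gbounds}. For the model of those papers $d_c=\min(\alpha_1\gamma,\alpha)/\beta$, and no tail condition on the finite-mean lifetimes is needed. If $\alpha<\alpha_1\gamma$, then $d_+<d_c<\alpha_1\gamma/\beta$. The proofs of the sufficient conditions allow some $\pi_i$ to vanish.
\end{remark}

\subsection{A renewal inequality}

Let $U=\sum_{k\ge0}F^{*k}$ and $(h*U)(t)=\int_{[0,t]}h(t-s)\,U(ds)$.

\begin{theorem}\label{T:ren}
There is an absolute constant $C$ with the following property. Let $F$ be any distribution on $(0,\infty)$, let $h:[0,\infty)\to[0,\infty)$ be nonincreasing, and put $H(t)=\int_0^th(s)\,ds$.
\begin{itemize}
\item[(i)] If $h(0)\le\kappa$ and $H(t)\le\kappa m(t)$ for all $t$, then $(h*U)(t)\le C\kappa$ for all $t$.
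\item[(ii)] If $F$ has infinite mean, then
\[
\frac12\limsup_{t\to\infty}\frac{H(t)}{m(t)}\le\limsup_{t\to\infty}(h*U)(t)\le C\limsup_{t\to\infty}\frac{H(t)}{m(t)}.
\]
\end{itemize}
\end{theorem}

\section{Laplace functional}\label{S:lap}

In this section we work with the multitype system of Section \ref{S:multi}, but allow each type an arbitrary L\'evy motion. The monotype system is the case $K=1$, $\pi_1=1$.

We begin with the branching mechanism. Since $e_k'(u)=k(1-(1-u)^{k-1})$, we have
\begin{equation}\label{ek}
e_k(u)\asymp ku\,(1\wedge ku),\qquad k\ge2,\quad 0\le u\le1,
\end{equation}
and $g_{ij}'$ is concave, nondecreasing and zero at $0$. The function $\psi_{ij}(u)=g_{ij}(u)/u=\int_0^1g_{ij}'(ru)\,dr$ has the same three properties. Extend it as a constant to $[1,\infty)$, and extend $g_{ij}$, $g$ and $\psi$ accordingly. By concavity,
\begin{equation}\label{conc}
\psi(ru)\le r\psi(u)\quad(r\ge1,\ u\ge0),\qquad g'\le2\psi\quad\mbox{on }[0,1],
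\end{equation}
and likewise for $\psi_{ij}$. For $\mathbf u\in[0,1]^K$ put $g_i(\mathbf u)=f_i(\1-\mathbf u)-1+\sum_jM_{ij}u_j$. This is nondecreasing in each coordinate, and
\begin{equation}\label{gbounds}
\max_jg_{ij}(u_j)\le g_i(\mathbf u)\le C\sum_jg(u_j).
\end{equation}
For the upper bound let $u=\max_ju_j$ and $k=\sum_jk_j$. Then $e_k(u)\le C(u^2+\sum_je_{k_j}(u))$ by \eqref{ek}, and $u^2\le g(u)/g(1)$ by \eqref{conc}.

Next we define the line of descent. Let $\eta_0,\eta_1,\dots$ be a Markov chain with transition matrix $M$, started from $i$ under $\P_i$. Given the chain, let $S_k$, $k\ge1$, be independent with laws $F_{\eta_{k-1}}$. Put $W_k=S_1+\dots+S_k$ and $N_t=\max\{k:W_k\le t\}$. Let $X$ start from $0$ and follow the motion of type $\eta_k$ during $[W_k,W_{k+1}]$, and put $q_s(x,i)=\P_i(x+X_s\in B)$.

Since $m$ is concave and $m(t)=o(t)$, the continuous function $n$ is nondecreasing and tends to infinity. We set $n(0)=n(0+)=1/K$. Markov's inequality for $\sum_{l\le k}(S_l\wedge t)$ gives
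\begin{equation}\label{Wk}
\P_i(W_k>t)\le k/n(t).
\end{equation}
Let $N_t^{jl}$ be the number of $k\in\{1,\dots,N_t\}$ with $(\eta_{k-1},\eta_k)=(j,l)$. By \eqref{Wk} and the ergodic theorem for the chain, there is $c>0$ such that for all $\delta\in(0,1)$,
\begin{equation}\label{Njl}
\liminf_{t\to\infty}\P_i\big(N_t^{jl}\ge c\,\delta\,n(t)\mbox{ whenever }M_{jl}>0\big)\ge1-\delta.
\end{equation}

For a measurable $\phi:\Rd\to[0,1]$ with bounded support, let $u_t(x,i)$ be the expectation of $1-\prod_{y\in Z(t)}(1-\phi(y))$ in the population descended from one newborn of type $i$ at $x$. Define
\[
\Gamma_i(s)=\int_{\Rd}g_i(u_s(x,\cdot))\,dx,\qquad \ell_i(t)=\|\phi\|_1-\|u_t(\cdot,i)\|_1.
\]
We write $\Gamma_i^\eps$ and $\ell_i^\eps$ when $\phi=\eps\1_B$. Because the initial field is Poisson,
\begin{equation}\label{poisson}
\E\prod_{y\in Z(t)}(1-\phi(y))=\exp\Big\{-\pi\|\phi\|_1+\sum_i\pi_i\ell_i(t)\Big\}.
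\end{equation}

\begin{proposition}\label{P:lap}
We have $0\le u_t(x,i)\le\E_i\phi(x+X_t)$ and
\begin{equation}\label{loss}
\ell_i(t)=\E_i\sum_{k=1}^{N_t}\Gamma_{\eta_{k-1}}(t-W_k).
\end{equation}
Moreover,
\begin{equation}\label{upper}
\Gamma_i^\eps(s)\le C\sum_j\int g(\eps q_s(x,j))\,dx,\qquad \Gamma_i(s)\le C_\phi\sum_j\int g(q_s(x,j))\,dx.
\end{equation}
\end{proposition}

\begin{proof}
Decomposing at the death of the ancestor gives
\begin{equation}\label{first}
\begin{split}
u_t(x,i)={}&\E_i[\phi(x+X_t);\,S_1>t]\\
&+\E_i\big[u_{t-S_1}(x+X_{S_1},\eta_1)-g_i(u_{t-S_1}(x+X_{S_1},\cdot));\,S_1\le t\big].
\end{split}
\end{equation}
After $k$ iterations the remainder is at most $\P_i(W_k\le t)$, which tends to $0$. Hence
\[
u_t(x,i)=\E_i\phi(x+X_t)-\E_i\sum_{k=1}^{N_t}g_{\eta_{k-1}}\big(u_{t-W_k}(x+X_{W_k},\cdot)\big).
\]
This gives the first claim, and integration in $x$ gives \eqref{loss}. The first bound in \eqref{upper} follows from \eqref{gbounds}. For the second, cover the support of $\phi$ by $r$ cubes $B+z_l$. Then $u_s(x,j)\le r\max_lq_s(x-z_l,j)$, and $g(ru)\le r^2g(u)$ by \eqref{conc}.
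\end{proof}

\begin{lemma}\label{L:translate}
\begin{itemize}
\item[(i)] The system is persistent if and only if $\lim_{\eps\downarrow0}\limsup_{t\to\infty}\eps^{-1}\max_i\ell_i^\eps(t)=0$.
\item[(ii)] It is asymptotically Poisson if $\ell_i(t)\to0$ for all $i$ and $\phi$, and only if $\ell_i^1(t)\to0$ for all $i$.
\item[(iii)] It is locally extinct if and only if $\ell_i^1(t)\to1$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (ii) and (iii) are read off from \eqref{poisson}, with $\phi=1-e^{-\varphi}$ for continuous $\varphi\ge0$ of compact support, and with $\phi=\1_B$. For (i) put $Y_t=Z(t)(B)$. By Proposition \ref{P:lap}, $\ell_i^\eps(t)\le C\eps\psi(\eps)\E_iN_t$, which is $o(\eps)$ uniformly on bounded time intervals. So \eqref{poisson} gives $\E Y_t=\pi$ and $\E\,e_{Y_t}(\eps)=\sum_i\pi_i\ell_i^\eps(t)+O(\eps^2)$, uniformly in $t$. By \eqref{ek},
\[
\eps+\E[Y_t(1\wedge\eps Y_t)]\asymp\eps+\eps^{-1}\max_i\ell_i^\eps(t).
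\]
Uniform integrability means that the left side tends to $0$ with $\eps$, uniformly in $t$. That side is monotone in $\eps$, and the convergence is uniform on bounded time intervals. This proves (i).
\end{proof}

Lower bounds for $\Gamma_i$ come from the following observation. If $0\le w\le\eps v$, $\int(v\wedge z)\,dx\le\delta$ and $\int w\,dx\ge2\delta\eps$, then
\begin{equation}\label{level}
\int g_{ij}(w)\,dx\ge\delta\eps\,\psi_{ij}(\eps z).
\end{equation}
Indeed, the integral of $w$ over $\{w\le\eps z\}$ is at most $\delta\eps$, so its integral over $\{w>\eps z\}$ is at least $\delta\eps$. We call a nonincreasing function $\lambda:[0,\infty)\to(0,1]$ a {\em $\delta$-level} if
\[
\int\big(q_s(x,j)\wedge\lambda(s)\big)\,dx\le\delta\quad\mbox{for all $s$ and $j$.}
\]
To construct levels we use that, for any random vector $Y$ and $v(x)=\P(x+Y\in B)$,
\begin{equation}\label{loc}
\int(v\wedge z)\,dx\le\P(|Y|>r)+Cz(1+r)^d,\qquad r,z>0.
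\end{equation}
This follows by splitting the integral at $|x|=r+\sqrt d$.

\begin{lemma}\label{L:lower}
Let $\lambda$ be a $1/4$-level, and suppose that $\overline\ell:=\limsup_t\max_i\ell_i^\eps(t)<\eps/2$. Then for some $s_0$, and with $C$ independent of $\eps$,
\[
\limsup_{t\to\infty}\frac1{m(t)}\int_{s_0}^t\psi(\eps\lambda(s))\,ds\le C\,\overline\ell/\eps.
\]
In particular, if the system is asymptotically Poisson, then $m(\infty)=\infty$ and $\int_0^t\psi(\lambda(s))\,ds=o(m(t))$.
\end{lemma}

\begin{proof}
For $s\ge s_0$ we have $\|u_s(\cdot,j)\|_1\ge\eps/2$ for all $j$. By \eqref{gbounds} and \eqref{level}, $K\sum_j\Gamma_j^\eps(s)\ge\frac\eps4\psi(\eps\lambda(s))$. By \eqref{loss} and \eqref{Njl}, for large $t$,
\[
\int_0^{2t}\ell_i^\eps(r)\,dr\ge\sum_{j,l}\E_iN_t^{jl}\int_0^t\Gamma_j^\eps(s)\,ds\ge\frac{ct}{m(t)}\int_0^t\sum_j\Gamma_j^\eps(s)\,ds.
\]
Divide by $t$ and let $t\to\infty$. For the last assertion take $\eps=1$, so that $\overline\ell=0$, and note that $\psi(\lambda(s))>0$.
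\end{proof}

We end this section with a test for local extinction.

\begin{proposition}\label{P:ext}
Suppose that for every $\delta\in(0,1)$ there is a $\delta$-level $\lambda$ such that, for each $i$,
\[
\Sigma_t:=\sum_{k=1}^{N_t}\psi_{\eta_{k-1}\eta_k}\big(\lambda(t-W_k)\big)\longrightarrow\infty\quad\mbox{in $\P_i$-probability.}
\]
Then the system is locally extinct.
\end{proposition}

\begin{proof}
Take $\phi=\1_B$. Put $y_i(t)=\|u_t(\cdot,i)\|_1$ for $t\ge0$ and $y_i(t)=1$ for $t<0$. Integrating \eqref{first} gives $y_i(t)\le\E_iy_{\eta_1}(t-S_1)$. Therefore $Y_k=y_{\eta_k}(t-W_k)$ is a submartingale with values in $[0,1]$.

Suppose that $y_i(t)\ge4\delta$. Stopping $Y$ when it first falls below $2\delta$ shows that the event $\mathcal E_t=\{Y_k\ge2\delta\mbox{ for all }k\}$ has probability at least $2\delta$. On this event, \eqref{gbounds} and \eqref{level} give
\[
\Gamma_{\eta_{k-1}}(t-W_k)\ge\delta\,\psi_{\eta_{k-1}\eta_k}(\lambda(t-W_k)),\qquad 1\le k\le N_t.
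\]
By \eqref{loss}, $1\ge\ell_i^1(t)\ge\delta\,\E_i[\Sigma_t;\mathcal E_t]$. This is impossible for large $t$, because $\Sigma_t\to\infty$ in probability. Hence $y_i(t)\to0$.
\end{proof}

\section{Proofs of main results}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:ren}}

Here $K=1$, and $U(t)=U([0,t])=\E(N_t+1)$. The sum $\sum_{k\le N_t+1}(S_k\wedge t)$ lies in $[t,2t]$, so Wald's identity gives Erickson's bounds \cite{Er73}
\begin{equation}\label{erickson}
n(t)\le U(t)\le2n(t).
\end{equation}
By the strong Markov property, $U(I)\le U(a)$ for every interval $I$ of length $a$.

The identity $\bF*U=1$ is elementary. The next lemma says that the convolution stays bounded when $\bF$ is dilated.

\begin{lemma}\label{L:halving}
There is an absolute constant $C$ such that $\int_{[0,t]}\bF\big(\frac{t-s}2\big)\,U(ds)\le C$ for all $F$ and $t$.
\end{lemma}

\begin{proof}
The integral is the expected number of $k\ge1$ with $W_{k-1}\le t$ and $S_k>t-W_k$. Exactly one such $k$ has $W_k>t$. So the integral equals $1+\E\nu_t$, where
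\[
\nu_t=\#\{k\ge1:\ 0\le t-W_k<S_k\}
\]
counts the steps that more than halve the distance to $t$ without passing it. Clearly $\nu_0=0$. Let $t>0$ and $n=n(t)\ge1$, and put $k_0=\lfloor n/16\rfloor$ and $k_1=\lceil16n\rceil$. Consider the events
\[
\mathcal A_k=\big\{\#\{l\le k:S_l>x\}\le8k_1\bF(x)\mbox{ for all }x\ge0\big\},
\]
which decrease in $k$. We have
\[
\P(W_{k_0}>t/2)\le\tfrac18,\qquad\P(N_t>k_1)\le\tfrac18,\qquad\P(\mathcal A_{k_1}^c)\le\tfrac18.
\]
The first two bounds follow from \eqref{Wk} and \eqref{erickson}. The third is Daniels' inequality \cite{Dan}. It is Doob's maximal inequality for the mean-one martingale $x\mapsto\#\{l\le k_1:S_l>x\}/(k_1\bF(x))$, indexed by $\{x:\bF(x)>0\}$.

Every $k$ counted by $\nu_t$ has $t/2<W_k\le t$. Thus, outside the three exceptional events, $\nu_t$ equals
\[
\nu'=\sum_{k_0<k\le k_1}\1\{0\le t-W_k<S_k\}\,\1_{\mathcal A_k}.
\]
Both $W_k$ and $\mathcal A_k$ are symmetric in $S_1,\dots,S_k$. Therefore
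\begin{align*}
\P(0\le t-W_k<S_k,\ \mathcal A_k)&=\frac1k\,\E\big[\#\{l\le k:S_l>t-W_k\};\,W_k\le t,\ \mathcal A_k\big]\\
&\le\frac{8k_1}k\,\E[\bF(t-W_k);\,W_k\le t]=\frac{8k_1}k\,\P(N_t=k).
\end{align*}
For $k>k_0$ we have $k_1/k\le17\cdot16$, so $\E\nu'\le2176$. With $L=8\cdot2176$ it follows that $\P(\nu_t\ge L)\le1/2$ for every $t$. The index $k$ of the $L$-th counted step is a stopping time, and given the past the number of later counted steps has the law of $\nu_{t'}$ with $t'=t-W_k$. Hence $\P(\nu_t\ge jL)\le2^{-j}$ for all $j$, and $\E\nu_t\le2L$.
\end{proof}

\noindent{\bf Proof of (i).} Put $\rho(t)=H(t)/m(t)$ for $t>0$, $\rho(0)=h(0)$, and $\rho(t)=0$ for $t<0$. Then $0\le\rho\le\kappa$. For $0<s\le t$,
\begin{align*}
m(t)\big(\rho(t)-\rho(t-s)\big)&=H(t)-H(t-s)-\rho(t-s)\big(m(t)-m(t-s)\big)\\
&\ge sh(t)-\kappa\big(m(t)-m(t-s)\big).
\end{align*}
For $s>t$ the left side is $H(t)\ge th(t)$. The difference $m(t)-m(t-s)$ is at most $s\bF(t/2)$ if $s\le t/2$, and at most $m(t)$ if $t/2<s\le t$. Now put $s=S$, take expectations and divide by $m(t)=\E[S\wedge t]$. We obtain
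\[
h(t)\le\rho(t)-\E\rho(t-S)+2\kappa\bF(t/2),
\]
which also holds at $t=0$. Convolve with $U$. The first two terms on the right telescope to $\rho(t)\le\kappa$, and the last is controlled by Lemma \ref{L:halving}.\qed

\medskip
\noindent{\bf Proof of (ii).} The lower bound follows from $\int_0^{2t}(h*U)(r)\,dr\ge U(t)H(t)$ and \eqref{erickson}. For the upper bound fix $r>0$ and write $h=(h-h(r))_++h_r$, where $h_r=h\wedge h(r)$. The first term contributes at most $h(0)U([t-r,t])$. This tends to $0$ by the renewal theorem for infinite mean, in both the lattice and the non-lattice case \cite[Section XI.1]{Fel}.

The second term satisfies the hypothesis of (i) with $\kappa=\sup_{t\ge r}H(t)/m(t)$. Indeed, $h(r)\le n(r)h(r)\le\kappa$, and for $t\le r$ we have $\int_0^th_r=th(r)\le m(t)n(r)h(r)\le\kappa m(t)$. Apply (i) and let $r\to\infty$.\qed

\subsection{Proof of Theorem \ref{T:pers}}

By Jensen's inequality, $h_\eps(s)=\eps^{-1}\int g(\eps q_s)\,dx$ is nonincreasing in $s$, and $\int(q_s\wedge z)\,dx$ is nondecreasing in $s$. As a function of $z\in[0,1]$, the latter is continuous and concave and goes from $0$ to $1$. Hence the equation
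\[
\int\big(q_s\wedge\lambda(s)\big)\,dx=1/4
\]
defines a $1/4$-level $\lambda$. The next lemma shows that $G_\eps$ is not dominated by atypically large values of $q_s$.

\begin{lemma}\label{L:typical}
We have $G_\eps(t)\le C\int_0^t\psi(\eps\lambda(s))\,ds$, where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $\mu_s$ be the law of $\xi_s$, and fix $r>0$. Write $\mu_r=\mu'+\mu''$, where
\[
\mu'(dy)=\Big(\int\1_B(x+y)\Big(1\wedge\frac{\lambda(r)}{q_r(x)}\Big)dx\Big)\mu_r(dy).
\]
Then $\mu'$ has mass $1/4$, and $\mu''$ is a positive measure of mass $3/4$. For every $z\in\Rd$,
\[
\mu'(B-z)\le\int_{z+(-1,1)^d}\big(q_r(x)\wedge\lambda(r)\big)\,dx\le2^d\lambda(r).
\]
For $j=\lfloor s/r\rfloor$ we have
\[
\mu_s=\mu_{s-jr}*(\mu'')^{*j}+\sum_{l=0}^{j-1}(\mu'')^{*l}*\mu'*\mu_{s-(l+1)r}.
\]
The sum gives mass at most $A\lambda(r)$ to each translate of $B$, where $A=2^{d+2}$. The first term has total mass $(3/4)^j$. Therefore $\int(q_s-z)_+\,dx\le(3/4)^{\lfloor s/r\rfloor}$ whenever $z\ge A\lambda(r)$. Integrate in $s$ and take the infimum over such $r$. Since $\lambda$ is nonincreasing, for every $z>0$,
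\[
\int_0^t\!\int(q_s-z)_+\,dx\,ds\le4\int_0^t\1\{A\lambda(s)>z\}\,ds.
\]
Finally, $g(\eps q)=\eps^2\int_0^1g''(\eps z)(q-z)_+\,dz$ for $0\le q\le1$. By \eqref{conc},
\[
G_\eps(t)\le4\int_0^tg'\big(\eps(1\wedge A\lambda(s))\big)\,ds\le8A\int_0^t\psi(\eps\lambda(s))\,ds.\qedhere
\]
\end{proof}

\noindent{\bf Step 1. Sufficiency.} By Proposition \ref{P:lap}, $\eps^{-1}\ell^\eps\le C\,h_\eps*U$, and $\ell\le C_\phi\,h_1*U$ for general $\phi$. If $\E S=\infty$, Theorem \ref{T:ren}(ii) and Lemma \ref{L:translate} give sufficiency in both (i) and (ii). If $\E S<\infty$, the condition in (ii) cannot hold, and \eqref{crit} means that $G_\eps(\infty)\to0$. Then
\[
h_\eps*U\le U(1)\sum_{j\ge0}h_\eps(j)\le U(1)\big(\psi(\eps)+G_\eps(\infty)\big)\longrightarrow0\quad\mbox{as }\eps\to0,
\]
and the system is persistent.

\medskip
\noindent{\bf Step 2. Necessity.} For (ii) combine Lemmas \ref{L:lower} and \ref{L:typical}. Suppose that the system is persistent. Then Lemma \ref{L:lower} applies for all small $\eps$. If $\E S=\infty$, the two lemmas give
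\[
\limsup_{t\to\infty}\frac{G_\eps(t)}{m(t)}\le C\limsup_{t\to\infty}\frac{\ell^\eps(t)}\eps,
\]
and \eqref{crit} follows. If $\E S<\infty$, they give $G_\eps(\infty)<\infty$ for some $\eps$. Then $G_\eps(\infty)\to0$ by dominated convergence, which is \eqref{crit}.

\medskip
\noindent{\bf Step 3. The simpler form of \eqref{crit}.} By \eqref{conc}, $G_\eps\ge\eps G$, so \eqref{crit} always implies $G=O(m)$. The converse follows from $G_\eps\le C\eps^{\beta_0}G$ under \eqref{P}, and from dominated convergence if $\E S<\infty$.\qed

\subsection{Proof of Theorem \ref{T:ext} and Corollary \ref{C:table}}

\begin{lemma}\label{L:diverge}
Let $F$ be any distribution on $(0,\infty)$. Let $h:[0,\infty)\to(0,\infty)$ be nonincreasing, with $h(2s)\ge c_0h(s)$ for some $c_0>0$. Then $\Sigma_t=\sum_{k=1}^{N_t}h(t-W_k)$ tends to infinity in probability if and only if \eqref{Idelta} holds.
\end{lemma}

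\begin{proof}
Write $A_t=t-W_{N_t}$ and $a=a_\delta(t)$.

Assume \eqref{Idelta}, and fix $\delta<1/7$. Cutting $(2a,t]$ into intervals of length $a$ and using \eqref{erickson},
\[
\P(A_t>2a)=\int_{[0,t-2a)}\bF(t-s)\,U(ds)\le U(a)\sum_{j\ge2,\ ja<t}\bF(ja)\le\frac{2(m(t)-m(a))}{m(a)}\le3\delta.
\]
Reversing the order of $S_1,\dots,S_{N_t}$ preserves their joint law and changes neither $N_t$ nor $A_t$. So $\Sigma_t$ has the same law as $\sum_{j=0}^{N_t-1}h(A_t+W_j)$.

Put $k=\lfloor\delta n(t)\rfloor$ and $\sigma=m(t)/\delta$. By \eqref{Wk}, $\P(N_t\le k)\le2\delta$ for large $t$. For $j\le k$ we have $j\sigma\le t$, so \eqref{Wk} also gives $\P(W_j>j\sigma)\le\delta$. Apply Markov's inequality to $\sum_{j\le k}h(2a+j\sigma)\1\{W_j>j\sigma\}$. With probability at least $1-2\delta$,
\[
\sum_{j=0}^kh(2a+W_j)\ge\frac12\sum_{j=0}^kh(2a+j\sigma)\ge\frac1{2\sigma}\int_0^th(2a+s)\,ds\ge\frac{c_0^2\,\delta}2I_\delta(t).
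\]
Thus $\P(\Sigma_t\ge c_0^2\delta I_\delta(t)/2)\ge1-7\delta$ for large $t$. As $\delta$ is arbitrary, $\Sigma_t\to\infty$ in probability.

Conversely, suppose that $I_\delta(t)\le L$ for some $\delta$ and arbitrarily large $t$. For such a $t$ let $\tau$ be uniform on $[0,2t]$ and independent of the renewal process. By \eqref{erickson},
\[
\P(A_\tau>a)\ge\frac{U(t)}{2t}\int_a^t\bF(s)\,ds\ge\frac\delta2,\qquad
\E[\Sigma_\tau;\,A_\tau>a]\le\frac{U(2t)}{2t}\int_0^{2t}h(s\vee a)\,ds\le4L.
\]
Hence $\P(\Sigma_\tau\le16L/\delta)\ge\delta/4$, which rules out $\Sigma_t\to\infty$ in probability.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T:ext}.} Put $p(s)=(1+s)^{-d/\alpha}$. By self-similarity and boundedness of the stable density, $q_s\le Cp(s)$. By \eqref{loc}, $c_\delta p$ is a $\delta$-level if $c_\delta$ is small enough. By \eqref{conc}, $\psi(c_\delta p)\ge c_\delta h$ and $h(2s)\ge2^{-d/\alpha}h(s)$. So \eqref{Idelta} implies local extinction, by Lemma \ref{L:diverge} and Proposition \ref{P:ext}.

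For the converse take $\phi=\1_B$. Write $u-g(u)=u(1-\psi(u))$ in \eqref{first} and iterate, to obtain
\[
u_t(x)=\E\Big[\1_B(x+\xi_t)\prod_{k=1}^{N_t}\Big(1-\psi\big(u_{t-W_k}(x+\xi_{W_k})\big)\Big)\Big].
\]
Here $\psi(u_s)\le Ch(s)$ and $\psi\le\psi(1)=f(0)<1$. Hence each factor is at least $e^{-Ch(t-W_k)}$, and $\|u_t\|_1\ge\E e^{-C\Sigma_t}$ with $\Sigma_t$ as in Lemma \ref{L:diverge}. Local extinction therefore forces $\Sigma_t\to\infty$ in probability, and \eqref{Idelta} follows.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{C:table}.} The bound $q_s\le Cp(s)$, and \eqref{level} with $w=v=q_s$, give $h_1(s)\asymp h(s)\asymp(1+s)^{-\theta}$. So the first two columns follow from Theorem \ref{T:pers}. If $\theta>1$, persistence excludes local extinction. If $\theta<1$, then $m(t)I_\delta(t)$ lies between $th(t)$ and $\int_0^th$, and both are of order $t^{1-\theta}$.

Let $\theta=1$. For $t\ge1$ we have $a_\delta(t)\ge a_\delta(1)>0$, so $m(t)I_\delta(t)\asymp1+\log(t/a_\delta(t))$. Thus \eqref{Idelta} says that, for all $\delta$ and $r$, eventually $a_\delta(t)\le te^{-rm(t)}$. This inequality is the same as $m(te^{-rm(t)})\ge(1-\delta)m(t)$.\qed

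\subsection{Proof of Theorem \ref{T:occ}}

Fix $T$. For $t\le T$ let $w_t(x)$ be the expectation of $1-e^{-J(t)(B)/T}$ in the population descended from one newborn at $x$. Put
\[
V_t=\exp\Big(-\frac1T\int_0^t\1_B(x+\xi_s)\,ds\Big)\in[e^{-1},1],\qquad\bar q_T=\frac1T\int_0^Tq_s\,ds.
\]
The iteration used for Proposition \ref{P:lap} gives, as in \cite[Proposition 3.1]{LMR},
\[
w_t(x)=\E[1-V_t]-\E\sum_{k=1}^{N_t}V_{W_k}\,g\big(w_{t-W_k}(x+\xi_{W_k})\big).
\]
In particular $w_t\le\bar q_T$. From $z-z^2/2\le1-e^{-z}\le z$ and the Markov property of $\xi$,
\[
0\le1-\int\E[1-V_T]\,dx\le\sup_x\bar q_T(x)\longrightarrow0.
\]
The variable $Y_T=J(T)(B)/T$ has mean $1$, and $\E e^{-Y_T}=e^{-\|w_T\|_1}$. By strict convexity of the exponential, $Y_T\to1$ in probability if and only if $\|w_T\|_1\to1$. This happens if and only if
\[
Q_T:=\E\sum_{k=1}^{N_T}\|g(w_{T-W_k})\|_1\longrightarrow0.
\]

Put $\theta'=\min(\theta,1+\beta/2)$. We have $\|q_s\|_{1+\beta}\le C(1+s)^{-\theta'/(1+\beta)}$, so Minkowski's inequality gives $\|g(\bar q_T)\|_1\le CT^{-\theta'}$. Hence $Q_T\le CT^{1-\theta'}/m(T)$. This tends to $0$ if $T^{1-\theta}=o(m(T))$.

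Conversely, suppose that $Y_T\to1$ in probability. Then $\|w_{T/2}\|_1\to1/2$. By \eqref{loc}, $\int(\bar q_T\wedge cT^{-d/\alpha})\,dx\le1/8$ for small $c$ and $T\ge1$. So \eqref{level} yields $\|g(w_{T/2})\|_1\ge cT^{-\theta}$ for large $T$. Since $w_t$ increases in $t$,
\[
Q_T\ge c\,\big(U(T/2)-1\big)T^{-\theta}\ge c\,T^{1-\theta}/m(T),
\]
and the right side must tend to $0$.\qed

\subsection{Proof of Theorem \ref{T:multi} and Corollary \ref{C:multi}}

All estimates below hold for every initial type. We draw the lifetimes of each type, in order, from an i.i.d.\ sequence, the $K$ sequences and the chain being independent.

For each $j$, the times $W_k$ with $\eta_k=j$ form a delayed renewal process. A cycle from $j$ to $j$ contains a lifetime of any given type with positive probability. So the truncated mean $m^j$ of the cycle length satisfies
\begin{equation}\label{cycle}
m^j\ge cm.
\end{equation}
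By \eqref{erickson} it follows that $\E(N_s+1)\le Cn(s)$.

\medskip
\noindent{\bf Step 1. Time spent in each type.} Let $T_i(s)$ be the time in $[0,s]$ that the line of descent spends in type $i$. We claim that for $s,k>0$ and $L\ge1$,
\begin{equation}\label{Ti}
\P\big(T_i(s)<b_i(k)\big)\le\frac{Ck}{n(s)},\qquad\P\big(T_i(s)>b_i(Ln(s))\big)\le CL^{-1/2}.
\end{equation}
For the first bound we may assume $x=b_i(k)>0$. Let $\nu$ be the number of lifetimes of type $i$ needed for their sum to exceed $x$. By \eqref{erickson}, $\E\nu\le2x/m_i(x)\le2k$. Let $S_\sigma$ be the $\nu$-th lifetime of type $i$ along the line. Since $\nu$ is independent of the chain, $\E\sigma\le Ck$. Since $\sigma$ is a stopping time, $\E\sum_{l\le\sigma}(S_l\wedge s)\le Ck\,m(s)$. If $T_i(s)<x$, then $W_\sigma>s$ and this sum is at least $s$. Markov's inequality gives the bound.

For the second bound, $\P(N_s+1>\sqrt L\,n(s))\le CL^{-1/2}$. If $x>b_i(Ln(s))$, then by \eqref{Wk} the sum of the first $\lfloor\sqrt L\,n(s)\rfloor$ lifetimes of type $i$ exceeds $x$ with probability at most $\sqrt L\,n(s)m_i(x)/x\le L^{-1/2}$. Let $x$ decrease to $b_i(Ln(s))$.

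\medskip
\noindent{\bf Step 2. Spatial estimates.} Given the types and lifetimes, $X_s$ has the law of $\sum_iT_i(s)^{1/\alpha_i}\xi_1^i$, where the $\xi^i$ are independent copies of the $K$ motions. Put $\varrho=1+\max_iT_i(s)^{1/\alpha_i}$. By the second bound in \eqref{Ti}, $\P(|X_s|>L\,R(Ln(s)))\to0$ as $L\to\infty$, uniformly in $s$. So by \eqref{loc}, for each $\delta$ there are $c_\delta\in(0,1]$ and $L_\delta\ge1$ such that
\begin{equation}\label{multilevel}
\lambda_\delta(s)=c_\delta\,R(L_\delta n(s))^{-d}\quad\mbox{is a $\delta$-level.}
\end{equation}

For an upper bound put $R_l=R(2^{-l}n(s))$, which equals $1$ for large $l$. Let $\mathcal E_l$ be the event that $l$ is the smallest index $l\ge0$ with $\varrho\ge R_l$. The first bound in \eqref{Ti} gives $\P(\mathcal E_l)\le C2^{-l}$. The conditional probability that $x+X_s\in B$ is at most $C\varrho^{-d}$. Therefore $q_s(\cdot,j)=\sum_lv_l$, where $v_l(x)=\P_j(x+X_s\in B,\ \mathcal E_l)$ satisfies
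\[
\|v_l\|_1\le C2^{-l},\qquad v_l\le C2^{-l}R_l^{-d}.
\]
Since $\sum_lv_l\le2\max_l(l+1)^2v_l$, \eqref{conc} and \eqref{P} give
\begin{equation}\label{htilde}
\int g(q_s(x,j))\,dx\le\sum_l\int g\big(2(l+1)^2v_l\big)\,dx\le C\,\tilde h(s),
\end{equation}
where
\[
\tilde h(s)=\sum_{l\ge0}(l+1)^4\,2^{-l(1+\beta_0)}D\big(2^{-l}n(s)\big).
\]
The function $\tilde h$ is bounded and nonincreasing. The bound \eqref{htilde} also holds at $s=0$, trivially.

\medskip
\noindent{\bf Step 3. Constant factors in the argument of $D$.} Let $\Delta\ge0$ be bounded and nonincreasing on $(0,\infty)$, and put $H_L(t)=\int_0^t\Delta(n(s)/L)\,ds$. We prove two statements.
\begin{itemize}
\item[(a)] If $H_1=O(m)$, then $H_L(t)\le CL\log(2L)\,m(t)$ for all $t>0$ and $L\ge1$.
\item[(b)] If $H_1=o(m)$ and $m(\infty)=\infty$, then $H_L=o(m)$ for each $L\ge1$.
\end{itemize}
Since $n(t)\Delta(n(t))\le H_1(t)/m(t)$, the product $k\Delta(k)$ is bounded in case (a), and tends to $0$ in case (b). Put $k=n(s)/L$ and $s'=s/(2L)$. If $m(s)\le2m(s')$, then $n(s')\le k$. Otherwise $1/k=Lm(s)/s\le2L(m(s)-m(s'))/s$. In either case
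\[
\Delta(k)\le\Delta(n(s'))+2L\,k\Delta(k)\,\frac{m(s)-m(s')}s.
\]
The first term has integral at most $2LH_1(t)$ over $[0,t]$. Moreover,
\[
\int_0^t\frac{m(s)-m(s')}s\,ds=\int_{t/(2L)}^t\frac{m(s)}s\,ds\le m(t)\log(2L).
\]
Both statements follow.

\medskip
\noindent{\bf Step 4. Proof of (i) and (ii).} Suppose that $\int_0^tD(n(s))\,ds=O(m(t))$. By (a), $\int_0^t\tilde h\le Cm(t)$ for all $t$. By \eqref{cycle}, Theorem \ref{T:ren}(i) applies to each of the $K$ renewal processes of cycles. Conditioning on their delays, we find that
\[
\E_i\sum_{k=1}^{N_t}\tilde h(t-W_k)
\]
is bounded in $t$. Now \eqref{loss}, \eqref{upper}, \eqref{P} and \eqref{htilde} give $\ell_i^\eps(t)\le C\eps^{1+\beta_0}$. So the system is persistent.

If $\int_0^tD(n(s))\,ds=o(m(t))$, then $m(\infty)=\infty$. By (a), (b) and dominated convergence, $\int_0^t\tilde h=o(m(t))$. By Theorem \ref{T:ren}(ii) and bounded convergence, the expectation above tends to $0$. Hence $\ell_i(t)\to0$ for all $\phi$, and the system is asymptotically Poisson.

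Conversely, suppose that the system is persistent. Apply Lemma \ref{L:lower} with a fixed small $\eps$ and the level $\lambda_{1/4}$ from \eqref{multilevel}. By \eqref{conc} we get $\int_0^tD(Ln(s))\,ds=O(m(t))$, where $L=L_{1/4}$. If the system is asymptotically Poisson, the same lemma gives $m(\infty)=\infty$ and $o(m(t))$ in place of $O(m(t))$. Step 3 with $\Delta(k)=D(Lk)$ removes the factor $L$.

\medskip
\noindent{\bf Step 5. Proof of (iii).} We apply Proposition \ref{P:ext} with the levels \eqref{multilevel}. Note that $\psi_{jl}\equiv0$ if $M_{jl}=0$. Since $\lambda_\delta$ is nonincreasing,
\[
\Sigma_t\ge\sum_{j,l}N_t^{jl}\,\psi_{jl}(\lambda_\delta(t))\ge c_\delta\,D(L_\delta n(t))\min_{M_{jl}>0}N_t^{jl}.
\]
If $kD(k)\to\infty$, the right side tends to infinity in probability by \eqref{Njl}.

Suppose now that all means are finite and that the system is not persistent. Put $\alpha=\min_i\alpha_i$. Then $R(Ln(s))\asymp(1+s)^{1/\alpha}$ for each fixed $L$. By (i), there is a pair $(j,l)$ for which $h(s)=\psi_{jl}((1+s)^{-d/\alpha})$ has infinite integral. The times $W_k$ with $(\eta_{k-1},\eta_k)=(j,l)$ form a delayed renewal process with finite mean. For this process $a_\delta(t)$ is bounded in $t$, so \eqref{Idelta} holds. Lemma \ref{L:diverge}, applied conditionally on the delay, shows that $\Sigma_t\to\infty$ in probability.\qed

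\medskip
\noindent{\bf Proof of Corollary \ref{C:multi}.} Put $\gamma=\min_i\gamma_i$. The hypotheses give
\[
n(s)=s^{\gamma+o(1)},\qquad b_i(k)=k^{1/\gamma_i+o(1)},\qquad D(k)=k^{-d/d_c+o(1)}.
\]
If $d<d_c$, then $kD(k)\to\infty$, which proves (i).

If $d>d_c$, there is $\delta>0$ such that $D(n(s))\le Cs^{-\delta}/n(s)=Cm(s)s^{-1-\delta}$ for $s\ge1$. Hence $\int_0^tD(n(s))\,ds=O(m(t))$. By dominated convergence this integral is $o(m(t))$ when $m(\infty)=\infty$, and it cannot be $o(m(t))$ otherwise. This proves (ii).

In case (iii), $D(k)\asymp1/k$ and $m(s)\asymp s^{1-\gamma}$ for large $k$ and $s$, so $D(n(s))\asymp s^{-\gamma}$. If $\gamma<1$, then $\int_0^tD(n(s))\,ds\asymp m(t)$. If $\gamma=1$, all means are finite and the integral diverges. Theorem \ref{T:multi} gives the conclusion in both cases.\qed

\end{document}
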